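\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\maj}{maj}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cnf}{\textup{CNF}}
\newcommand{\conn}{\textup{\textsc{Conn}}}
\newcommand{\stconn}{\textup{\textsc{st-Conn}}}

\title{The Connectivity of Boolean Satisfiability:\\
A Short Proof of the Dichotomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gopalan, Kolaitis, Maneva and Papadimitriou classified the solution graphs of
Boolean formulas in Schaefer's framework. For tight sets of relations,
$st$-connectivity is in P, connectivity is in coNP, and the diameter is linear.
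For all other sets, both problems are PSPACE-complete and the diameter can be
exponential. We give a short, self-contained proof of these dichotomies and of
the expressibility theorem behind them, including Schwerdtfeger's correction for
repeated variables.

On the structural side, we show that a relation which is not componentwise
bijunctive contains a simple kind of path, which we call a bridge. Two copies of
any bridge express a $3$-clause, with a cycle as the space of witnesses. On the
computational side, one formula with two registers gives both hardness results
and a diameter of $2^{\Omega(n)}$.
\end{abstract}

\section{Introduction}

In 1978, Schaefer \cite{Sc78} proved that satisfiability is either in P or
NP-complete for the formulas built from any fixed finite set $\cS$ of Boolean
relations. In 2006, Gopalan, Kolaitis, Maneva and Papadimitriou \cite{GKMP}
carried out a parallel classification for the \emph{solution graph}, in which
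two solutions are adjacent if they differ in one variable. They found that a
single condition on $\cS$, called \emph{tightness}, governs three things: the
complexity of deciding whether this graph is connected, the complexity of
deciding whether two given solutions are connected, and the diameter. The hard
side of all three dichotomies rests on their Faithful Expressibility Theorem, by
which a non-tight set can define every relation without disturbing its
connectivity.

Schwerdtfeger \cite{Sw14} later showed that the boundary moves when a variable
may be repeated inside a constraint, and he repaired the argument accordingly.
Subsequent work, such as \cite{MNPR,Ki25}, takes the corrected dichotomy as its
starting point. As far as we know, the proof of \cite{GKMP} with these repairs
has remained the only proof of the whole classification.

The purpose of this paper is to give a simpler one. The original proof of the
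expressibility theorem first uses an extremal triple of tuples to manufacture a
relation in which some graph distance exceeds the Hamming distance. A second
extremal argument trims that relation to a path. The path is then projected to
three coordinates and converted into five other ternary paths, and these feed a
gadget that is verified by a table of witnesses. PSPACE-hardness requires a
cell-by-cell encoding of a Turing machine with special transition variables, and
the diameter bound requires a further construction.

Our argument has three ingredients.
\begin{enumerate}
\item The required path is already present in the given relation. If it were
absent, two flips of the same coordinate could be cancelled in any walk, and
closure under majority would follow (Lemma~\ref{lem:bridge}).
\item The path can be used as it is found, whatever its length and signs. The
boundary of its square is a cycle, and covering this cycle by three arcs
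expresses any $3$-clause (Lemma~\ref{lem:square}).
\item The graph of any function computed by a circuit is a contraction of the
solution graph of a CNF formula of linear size (Lemma~\ref{lem:registers}). This
gives both hardness results and the diameter bound together.
\end{enumerate}

Several of the ideas have earlier sources. From \cite{GKMP} we keep the notion
of faithful expressibility, the splitting of clauses, the shape of the path, and
the use of a clock. Our treatment of tight sets is a condensed form of theirs.
Lemma~\ref{lem:bridge} is a relative of the classical convexity
characterizations of median graphs (see \cite[Chapter 12]{HIK}). The formula in
Lemma~\ref{lem:square} is a geometric version of the Hearn--Demaine construction
of an OR from two protected ORs \cite{HD05}, which is also the gadget used in
\cite{GKMP}. Hardness for graphs described by circuits goes back to
\cite{PY86}. Hirahara and Ohsaka \cite{HO24} walk in such a graph by rewriting
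two registers in turn, and Lemma~\ref{lem:registers} is an elementary form of
their device that accounts for every component of the solution graph.

We prove everything we use, apart from textbook facts: the characterization of
$2$-CNF by majority, Savitch's theorem, and the simulation of a machine step by
a circuit.

\section{Basic Concepts and Statements of Results}
\label{sec:basic}

A \emph{logical relation} of arity $k\ge1$ is a set $R\subseteq\{0,1\}^k$. Its
graph $G(R)$ has vertex set $R$, and joins $\mb a$ to $\mb a\oplus\mb e_i$
whenever both lie in $R$; here $\mb e_i$ is the $i$-th unit vector, and the edge
is said to \emph{flip} coordinate $i$. We call $R$ connected if $G(R)$ has at
most one component. The \emph{diameter} of $G(R)$ is the largest distance
between two vertices of the same component.

Let $\cS$ be a finite set of logical relations. A \emph{$\cnf(\cS)$-formula}
over variables $x_1,\dots,x_n$ is a conjunction of \emph{constraints}
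$R(\xi_1,\dots,\xi_k)$, where $R\in\cS$ and each $\xi_j$ is a variable or a
constant $0$ or $1$. We require that no variable occur twice in one constraint;
the other convention is treated after the theorems. Likewise, a
\emph{$k$-clause} is a disjunction of $k$ literals on distinct variables. We
identify a formula $\varphi$ with its set of solutions, so that $G(\varphi)$ is
its solution graph.

\begin{problem}
$\conn(\cS)$: decide whether a given $\cnf(\cS)$-formula is connected.
\end{problem}

\begin{problem}
$\stconn(\cS)$: decide whether two given solutions $\mb s,\mb t$ of a given
$\cnf(\cS)$-formula $\varphi$ lie in the same component of $G(\varphi)$.
\end{problem}

A relation is \emph{bijunctive} if it is defined by a $2$-CNF formula.
Equivalently, it is closed under the coordinatewise majority
$\maj(\mb a,\mb b,\mb c)$ \cite{Sc78}. The next two definitions come from
\cite{GKMP}, whose journal version says ``structural'' for ``faithful.''

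\begin{definition}
A relation $R$ is \emph{componentwise bijunctive} if each component of $G(R)$ is
bijunctive. It is \emph{OR-free} if fixing all but two of its coordinates never
yields $x\vee y$, and \emph{NAND-free} if this never yields
$\bar x\vee\bar y$. The set $\cS$ is \emph{tight} if one of these three
properties is shared by all of its members.
\end{definition}

\begin{definition}
\label{def:faithful}
Given a formula $\varphi(\mb x,\mb y)$, call $\mb w$ a \emph{witness} of $\mb a$
if $(\mb a,\mb w)\in\varphi$. The formula \emph{faithfully expresses} $R$ if
\begin{enumerate}
\item the tuples that have a witness are exactly those of $R$;
\item the witnesses of each tuple of $R$ form a connected set;
\item any two adjacent tuples of $R$ share a witness.
\end{enumerate}
If some $\cnf(\cS)$-formula does this, $R$ is \emph{faithfully expressible} from
$\cS$.
\end{definition}

We shall prove the following four theorems.

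\begin{theorem}[Faithful Expressibility Theorem]
\label{thm:expr}
Every logical relation is faithfully expressible from every non-tight set $\cS$.
\end{theorem}

\begin{theorem}
\label{thm:conn}
$\conn(\cS)$ belongs to coNP for tight $\cS$, and is PSPACE-complete for
non-tight $\cS$.
\end{theorem}

\begin{theorem}
\label{thm:stconn}
$\stconn(\cS)$ is solvable in linear time for tight $\cS$, and is
PSPACE-complete for non-tight $\cS$.
\end{theorem}

\begin{theorem}
\label{thm:diam}
For tight $\cS$, the solution graph of every $\cnf(\cS)$-formula in $n$
variables has diameter at most $2n$. For non-tight $\cS$, the diameter can be
$2^{\Omega(n)}$.
\end{theorem}

The lower bound proved in \cite{GKMP} is $2^{\Omega(\sqrt n)}$, and the bound
$2^{\Omega(n)}$ is conjectured there. We claim no priority for it, since it can
also be obtained by combining Theorem~\ref{thm:expr} with the constraint-logic
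instances of linear size in \cite[Section 4.4]{Ak19}.

Now suppose that variables may be repeated inside a constraint. Let
$\cS^*\supseteq\cS$ be the finite set of relations obtained from members of
$\cS$ by identifying coordinates. The formulas over $\cS$ with repetitions are
just the $\cnf(\cS^*)$-formulas. Applied to $\cS^*$, the four theorems therefore
give the full classification under this convention as well. Its criterion is
that $\cS^*$ be tight, which is what Schwerdtfeger \cite{Sw14} calls
\emph{safely tight}. In particular, a non-tight $\cS$ is hard under both
conventions.

As Schwerdtfeger observed, the change of criterion is necessary. For example,
let $N=\{0,1\}^3\setminus\{000,111\}$. The relation
$\{(\mb a,\mb a):\mb a\in N\}$ has no edges, so it forms a tight set.
Identifying coordinates turns it into $N$, and $\{N\}$ is not tight.

Section~\ref{sec:hard} proves Theorem~\ref{thm:expr} and the hard halves of the
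other three theorems. Section~\ref{sec:easy} proves the easy halves.

\section{The Hard Case: Non-Tight Sets of Relations}
\label{sec:hard}

\subsection{Faithful Expressibility}

Conditions 2 and 3 of Definition~\ref{def:faithful} say that, under the
projection $(\mb a,\mb w)\mapsto\mb a$, each vertex and each edge of $G(R)$ has
a connected preimage. Applying this along paths gives a reformulation:
\begin{quote}
$\varphi$ faithfully expresses $R$ if and only if it projects onto $R$ and every
connected subset of $R$ has a connected preimage.
\end{quote}

\begin{lemma}
\label{lem:subst}
\begin{enumerate}
\item If $\varphi$ faithfully expresses $R$, then the projection gives a
bijection between their components and does not increase distances.
\item If $\varphi$ faithfully expresses $\psi$, and $\psi$ faithfully expresses
$R$, then $\varphi$ faithfully expresses $R$.
\item If the constraints of a formula $\psi$ are replaced by faithful
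expressions with fresh witness variables, the result faithfully expresses
$\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection sends adjacent tuples to equal or adjacent tuples. Together with
the reformulation, this gives part~1. Part~2 holds because the reformulation is
preserved by composition. For part~3, it is then enough to replace one
constraint. The witnesses of a solution of $\psi$ are those of the tuple that it
assigns to this constraint. Since no variable is repeated there, adjacent
solutions assign equal or adjacent tuples. So all three conditions are
inherited.
\end{proof}

Thus, when expressing relations from $\cS$, we may freely use any relation that
has already been faithfully expressed.

When the relation to be expressed is a clause $\ell_1\vee\dots\vee\ell_k$, our
formulas will mention its variables only through the literals $\ell_j$, placed
in clauses. Making such a literal true can only enlarge the set of witnesses, so
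\emph{condition 3 will hold automatically}. As a first example, let $A$ and $B$
be clauses on disjoint variables and let $y$ be new. Then
\begin{equation}
\label{eq:split}
(A\vee y)\wedge(B\vee\bar y)\quad\text{faithfully expresses}\quad A\vee B,
\end{equation}
because a witness exists exactly when $A\vee B$ holds, and every subset of
$\{0,1\}$ is connected.

\subsection{The Faithful Expressibility Theorem}

Call a walk \emph{direct} if it flips no coordinate twice.

\begin{definition}
A \emph{bridge} in $R$ consists of a coordinate $i$ and a direct walk
$\mb u^0,\dots,\mb u^r$ in $G(R)$ that does not flip $i$, such that $r\ge2$ and
\[
\mb u^j\oplus\mb e_i\in R\iff j\in\{0,r\}.
\]
\end{definition}

For instance, $110,010,011$ is a bridge in the relation $N$ above, with $i=2$.

\begin{lemma}
\label{lem:bridge}
A relation without a bridge is componentwise bijunctive.
\end{lemma}

\begin{proof}
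Let $R$ have no bridge, and consider a walk in $G(R)$ that is not direct. Choose
two steps that flip the same coordinate $i$ and are as close together as
possible. This part of the walk reads
\[
\mb u^0\oplus\mb e_i,\ \ \mb u^0,\ \dots,\ \mb u^r,\ \ \mb u^r\oplus\mb e_i
\qquad(r\ge0),
\]
where $\mb u^0,\dots,\mb u^r$ is direct and does not flip $i$. We claim that
\begin{equation}
\label{eq:ladder}
\mb u^j\oplus\mb e_i\in R\quad\text{for all }0\le j\le r.
\end{equation}
Indeed, if this failed for some $j$, the nearest indices on either side for
which it holds would be the ends of a bridge. Passing through the tuples
\eqref{eq:ladder} instead shortens the walk by two steps. Hence every shortest
walk is direct.

Now let $\mb a,\mb b,\mb c$ lie in one component. We show that
$\maj(\mb a,\mb b,\mb c)$ lies in it too, by induction on the Hamming distance
from $\mb a$ to $\mb c$. Concatenate direct walks from $\mb a$ to $\mb c$ and
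from $\mb c$ to $\mb b$. If the result is direct, then $\mb c$ agrees with
$\mb a$ or $\mb b$ in each coordinate, so the majority is $\mb c$. Otherwise,
choose two steps as above. They lie on opposite sides of $\mb c$, so
$a_i=b_i\ne c_i$ and $\mb c$ is one of the $\mb u^j$. By \eqref{eq:ladder},
$\mb c\oplus\mb e_i$ belongs to the component. Replacing $\mb c$ by it preserves
the majority and reduces the distance from $\mb a$.
\end{proof}

\begin{lemma}
\label{lem:square}
If $R$ has a bridge, then every $3$-clause $\ell_1\vee\ell_2\vee\ell_3$ is
faithfully expressible from $R$ and the $2$-clauses.
\end{lemma}

\begin{proof}
Regard the coordinates of $R$ as witness variables. For $1\le j\le r$, let
$\tau_j$ be the literal that becomes true in step $j$ of the bridge. Let
$\lambda$ be the literal on coordinate $i$ that is false along the bridge. Fix
all other coordinates to their values on the bridge. The clauses
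$\tau_{j+1}\to\tau_j$, for $1\le j<r$, then allow exactly the tuples $\mb u^j$
and $\mb u^j\oplus\mb e_i$, for $0\le j\le r$. Their conjunction with $R$ is
therefore a formula $P$ whose solution graph is the path
\[
\mb u^0\oplus\mb e_i,\ \ \mb u^0,\ \dots,\ \mb u^r,\ \ \mb u^r\oplus\mb e_i .
\]
Number its vertices $0,\dots,m$, where $m=r+2\ge4$. Then $\lambda$ holds exactly
at $0$ and $m$, the literal $\bar\tau_1$ holds exactly at $0$ and $1$, and
$\tau_r$ holds exactly at $m-1$ and $m$. Take a second copy $P'$ on new
variables, and form
\[
P\wedge P'\wedge(\lambda\vee\lambda')\wedge
(\bar\tau_1\to\ell_1)\wedge(\bar\tau'_1\to\ell_2)\wedge
(\tau_r\to\ell_3)\wedge(\tau'_r\to\ell_3).
\]

The solution graph of $P\wedge P'$ is the grid of pairs
$(j,j')\in\{0,\dots,m\}^2$, and $\lambda\vee\lambda'$ cuts it down to its
boundary cycle. The remaining clauses delete from this cycle the arc $A_h$ for
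each false literal $\ell_h$, where
\[
A_1=\{j\le1\},\qquad A_2=\{j'\le1\},\qquad A_3=\{\max(j,j')\ge m-1\}
\]
(see Figure~\ref{fig:square}). These three arcs cover the cycle, and the points
$(0,2)$, $(2,0)$, $(m,m)$ lie only in $A_1$, $A_2$, $A_3$, respectively. So a
witness survives exactly when some $\ell_h$ is true. Any two of the arcs share a
corner of the grid, so the deleted set is always connected. Its complement in
the cycle is then connected as well. This proves conditions 1 and 2, and
condition 3 is automatic.
\end{proof}

\begin{figure}[ht]
\[
\begin{array}{ccccc}
13&13&3&3&3\\
13& & & &3\\
1& & & &3\\
12& & & &23\\
12&12&2&23&23
\end{array}
\]
\caption{The cycle of witnesses for $m=4$, with $(0,0)$ at the lower left. Each
point is labelled by the indices of the arcs that contain it.}
\label{fig:square}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:expr}]
Since $\cS$ is not tight, substituting constants in its members yields $x\vee y$
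and $\bar x\vee\bar y$. From these, \eqref{eq:split} gives $x\vee\bar y$, and
constants give the $1$-clauses. Some member of $\cS$ is not componentwise
bijunctive, so Lemmas~\ref{lem:bridge} and~\ref{lem:square} give all
$3$-clauses. For $k\ge4$, \eqref{eq:split} expresses a $k$-clause by a
$3$-clause and a $(k-1)$-clause, so induction gives all clauses. Finally, any
relation is a conjunction of clauses, one for each tuple that it omits. By
Lemma~\ref{lem:subst}, these faithful expressions compose.
\end{proof}

\subsection{Hardness Results for CNF Formulas}

For $f:\{0,1\}^n\to\{0,1\}^n$, let $H_f$ be the undirected graph on $\{0,1\}^n$
in which each $\mb v$ is joined to $f(\mb v)$. Circuits have fan-in at most two.

\begin{lemma}
\label{lem:registers}
From a circuit of size $g$ computing $f$, one can construct in polynomial time a
$5$-CNF formula $\psi$ with $O(n+g)$ variables and clauses, such that the
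following holds. The solutions of $\psi$ are partitioned into non-empty
connected sets $L_{\mb v}$, for $\mb v\in\{0,1\}^n$, and contracting each
$L_{\mb v}$ to a point $\mb v$ gives $H_f$, up to loops and parallel edges. A
member of $L_{\mb v}$ can be computed from $\mb v$ in polynomial time.
\end{lemma}

\begin{proof}
Take a circuit of size $O(n+g)$ that tests whether
$\mb y\in\{\mb x,f(\mb x)\}$. With one variable $z_j$ per gate, write a $3$-CNF
formula $E(\mb x,\mb y,\mb z)$ saying that all gates are evaluated correctly and
the output is $1$. Add two $n$-bit vectors $\mb x',\mb y'$ and two variables
$p,q$, and put
\[
\psi\;=\;(p\vee q)\;\wedge\;(p\to\mb x'=\bar{\mb x})\;\wedge\;
(q\to\mb y'=\bar{\mb y})\;\wedge\;\bigl((p\wedge q)\to E(\mb x,\mb y,\mb z)\bigr),
\]
where the bar denotes bitwise complement. Distributing the implications gives a
$5$-CNF formula of the stated size. Its solutions are of three kinds.
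\begin{itemize}
\item Those with $(p,q)=(1,0)$ form subcubes $X_{\mb v}$, in which
$(\mb x,\mb x')=(\mb v,\bar{\mb v})$ and $\mb y,\mb y',\mb z$ are arbitrary.
\item Those with $(p,q)=(0,1)$ form subcubes $Y_{\mb w}$, in which
$(\mb y,\mb y')=(\mb w,\bar{\mb w})$ and $\mb x,\mb x',\mb z$ are arbitrary.
\item Those with $(p,q)=(1,1)$ are single points
$(\mb x,\mb y)=(\mb v,\mb w)$, one for each pair with
$\mb w\in\{\mb v,f(\mb v)\}$; the other variables are determined. Call such a
point the \emph{link} from $\mb v$ to $\mb w$.
\end{itemize}
No variable of $\mb x,\mb x'$ can be flipped while $p=1$, and none of
$\mb y,\mb y'$ while $q=1$. Hence the only edges not contained in one of the
subcubes are those that flip $p$ or $q$. They join the link from $\mb v$ to
$\mb w$ with $X_{\mb v}$ and with $Y_{\mb w}$.

Let $L_{\mb v}$ consist of $X_{\mb v}$, $Y_{\mb v}$ and the links from $\mb v$.
It is connected, since these links are all adjacent to $X_{\mb v}$, and the link
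from $\mb v$ to itself is also adjacent to $Y_{\mb v}$. The edges between
different sets are exactly those that join the link from $\mb v$ to
$f(\mb v)\ne\mb v$ with $Y_{f(\mb v)}$. A member of $X_{\mb v}$ can be written
down directly.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:conn}--\ref{thm:diam} for non-tight
$\cS$]
By Theorem~\ref{thm:expr}, we can fix faithful expressions from $\cS$ for the
finitely many types of clauses with at most five literals. Substitute them into
the formula $\psi$ of Lemma~\ref{lem:registers}. This gives a
$\cnf(\cS)$-formula $\varphi_f$ of $O(n+g)$ variables and constraints. By
Lemma~\ref{lem:subst}, the natural map from $G(\varphi_f)$ onto $H_f$ gives a
bijection between components and does not increase distances. A solution above
any given vertex of $H_f$ is found by taking a member of $L_{\mb v}$ and looking
up witnesses clause by clause. It remains to choose $f$.

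\emph{Diameter.} Let $f$ add $1$ modulo $2^n$, where $n\ge2$. This takes $O(n)$
gates, and $H_f$ is a cycle of length $2^n$. So $\varphi_f$ has $O(n)$ variables
and diameter at least $2^{n-1}$. Adding unconstrained variables gives the bound
for every large number of variables.

\emph{Complexity.} A path between two solutions can be guessed one vertex at a
time, so $\stconn(\cS)$ is in PSPACE by Savitch's theorem \cite{Sa70}. Trying
all pairs of solutions puts $\conn(\cS)$ in PSPACE too.

For hardness, fix a deterministic polynomial-space machine that cleans up its
tape before accepting, so that it has only one accepting configuration. Given an
input, encode configurations by $k$-bit strings, with $k$ polynomial in the
input length. Let $c_0$ be the initial configuration and $c_1$ the accepting
one. In polynomial time we can build a circuit for a map
$F:\{0,1\}^k\to\{0,1\}^k$ that performs one step of the machine and fixes
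halting configurations; its values on other strings do not matter. Attach a
$k$-bit clock $j$, and define
\[
f(c,j)=\begin{cases}
(c_1,0)&\text{if }c=c_1,\\
(F(c),j+1)&\text{if }c\ne c_1\text{ and }j<2^k-1,\\
(c_0,0)&\text{otherwise.}
\end{cases}
\]
Iterating $f$ from any vertex leads to $s=(c_0,0)$ or to $t=(c_1,0)$. If the
machine accepts, it does so in fewer than $2^k$ steps. Then the iterates of $s$
reach $t$, and $H_f$ is connected. If it does not accept, the iterates of $s$
never reach $t$. Since $f(t)=t$, the iterates of a vertex $v$ reach $t$ if and
only if those of $f(v)$ do, so this property is constant on components. Hence
$s$ and $t$ lie in different components. The formula $\varphi_f$, with solutions
above $s$ and $t$, thus reduces acceptance to both $\conn(\cS)$ and
$\stconn(\cS)$.
\end{proof}

\section{The Easy Case: Tight Sets of Relations}
\label{sec:easy}

In this section $\varphi$ is a $\cnf(\cS)$-formula in $n$ variables.

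\begin{lemma}
\label{lem:maj}
Suppose that all members of $\cS$ are componentwise bijunctive. If
$\mb s\ne\mb t$ lie in one component of $G(\varphi)$, then some neighbor of
$\mb s$ is closer to $\mb t$ in Hamming distance.
\end{lemma}

\begin{proof}
Take a path $\mb s=\mb u^0,\dots,\mb u^m=\mb t$, and put
$\mb v^j=\maj(\mb s,\mb u^j,\mb t)$. No variable is repeated in a constraint, so
the tuples that the path assigns to a constraint lie in one component of its
relation. That component is closed under majority, so each $\mb v^j$ is a
solution. The sequence $\mb v^j$ runs from $\mb s$ to $\mb t$, changes at most
one variable at a time, and never changes a variable on which $\mb s$ and
$\mb t$ agree. Its first term different from $\mb s$ is the required neighbor.
\end{proof}

Call a solution a \emph{local minimum} if no neighbor is obtained from it by
changing a $1$ to a $0$.

\begin{lemma}
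\label{lem:min}
Suppose that all members of $\cS$ are OR-free. Then no component of $G(\varphi)$
contains two local minima.
\end{lemma}

\begin{proof}
Otherwise, join two of them by a walk whose vertices contain as few ones as
possible in total. The first step of the walk creates a $1$ and the last step
removes one. So it has consecutive vertices
$\mb u\oplus\mb e_i,\ \mb u,\ \mb u\oplus\mb e_j$ with $u_i=u_j=1$. If $i=j$, we
can delete these two steps. If $i\ne j$, we can replace $\mb u$ by
$\mb u\oplus\mb e_i\oplus\mb e_j$. This is a solution, because a constraint
violated by it would have to contain both $x_i$ and $x_j$, and would become
$x_i\vee x_j$ on fixing its other variables as in $\mb u$. In both cases the
total decreases, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:conn}--\ref{thm:diam} for tight $\cS$]
In the componentwise bijunctive case, start at $\mb s$ and move to neighbors
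closer to $\mb t$ for as long as possible. By Lemma~\ref{lem:maj}, this reaches
$\mb t$ exactly when $\mb s$ and $\mb t$ are connected. In the OR-free case,
move from each of $\mb s$ and $\mb t$ to a local minimum by changing ones to
zeros. By Lemma~\ref{lem:min}, the two are connected exactly when the results
coincide. The NAND-free case follows by exchanging $0$ and $1$.

Each of these runs flips every variable at most once, so the diameter is at most
$2n$. To implement a run in linear time, maintain for each variable the number
of constraints that its flip would violate, together with a list of the
variables currently eligible to be flipped. As the arities are bounded, a flip
costs constant time for each constraint containing the variable. Finally, two
solutions on which the algorithm answers no certify that $G(\varphi)$ is
disconnected, so $\conn(\cS)$ is in coNP.
\end{proof}

\section{Discussion and Open Problems}

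The converse of Lemma~\ref{lem:bridge} is immediate. In a bridge, the majority
of $\mb u^0\oplus\mb e_i$, $\mb u^1$ and $\mb u^r\oplus\mb e_i$ is
$\mb u^1\oplus\mb e_i$, which lies outside the relation. So a set is non-tight
exactly when its members contain an OR, a NAND and a bridge, and the hardness
proof uses each of these in the form in which it occurs.

We have not revisited the finer classification of $\conn(\cS)$ inside coNP,
which was begun in \cite{GKMP} and completed in \cite{Sw14}. Over larger
domains, Kimura \cite{Ki25} has extended the OR-free case by means of partial
polymorphisms. It would be interesting to know whether bridges have a
counterpart there that again forces PSPACE-hardness in the presence of suitable
binary constraints.

\end{document}
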